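\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\OO{{\mathcal O}}
\def\XX{{\mathcal X}}
\def\YY{{\mathcal Y}}
\def\g{\mathfrak{g}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\II{\mathrm{Id}}
\def\ord{\mathrm{ord}}
\def\diag{\mathrm{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Homotheties and additive characters]
{Homotheties and additive characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zarhin showed that Bogomolov's theorem on homotheties in $\ell$-adic
Galois images fails for certain ordinary abelian varieties over global
fields of characteristic $p$, including absolutely simple non-constant
ones. His proof rests on the reductivity of the $\ell$-adic Lie algebra.
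We give a short proof that compares the logarithms of two characters and
needs no information about the structure of this Lie algebra. We also
construct the absolutely simple examples directly, by deforming a power
of an elliptic curve. Both arguments work for every $p$, including $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an abelian variety of positive dimension over a field $K$.
Fix an algebraic closure $K_a$ of $K$ and put $\Gal(K)=\Aut(K_a/K)$. We
denote by $\End(X)$ the endomorphism ring of $X$ over $K_a$, and put
$\End^0(X)=\End(X)\otimes\Q$. To a subfield $E\subset\End^0(X)$
containing the identity $1_X$ we attach the number
$$r(X,E)=\frac{2\dim(X)}{[E:\Q]}.$$

Throughout, $\ell$ is a prime other than the characteristic of $K$. The
group $\Gal(K)$ acts on the rational Tate module $V_\ell(X)$, a
$\Q_\ell$-vector space of dimension $2\dim(X)$. Let $G_{\ell,X}$ be the
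image of this action and $\g_{\ell,X}\subset\End_{\Q_\ell}(V_\ell(X))$
its Lie algebra. A \emph{homothety} is a scalar multiple of the identity
map $\II$ of $V_\ell(X)$.

\begin{rem}\label{order}
Suppose that every homothety in $G_{\ell,X}$ has finite order. Then
$G_{\ell,X}\cap\Z_\ell^*\II$ is finite, since $\Z_\ell$ has finitely
many roots of unity. Also $\g_{\ell,X}\cap\Q_\ell\II=\{0\}$, since
otherwise $G_{\ell,X}$ would contain $\exp(\ell^n)\II$ for large $n$.
\end{rem}

Over a number field, $\g_{\ell,X}$ contains $\Q_\ell\II$ by a theorem of
Bogomolov \cite{Bogomolov}. Zarhin \cite{Zarhin} discovered that over a
global field of characteristic $p$ this can fail even for absolutely
simple abelian varieties that do not come from finite fields. The
abelian varieties for which it remains true are studied by Baril
Boudreau and Petersen in \cite{BP1}. The purpose of this note is to give
simpler proofs of the two statements that make up Zarhin's main result
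\cite[Th.~1.4 and 1.5]{Zarhin}. We state them without his assumption
$p>2$.

\begin{thm}\label{odd}
Let $X$ be an ordinary abelian variety of positive dimension over a
global field $K$ of characteristic $p>0$. Suppose that $r(X,E)$ is odd
for some subfield $E\subset\End^0(X)$ containing $1_X$.

Then, for every prime $\ell\ne p$, the group
$G_{\ell,X}\cap\Z_\ell^*\II$ is finite and
$\g_{\ell,X}\cap\Q_\ell\II=\{0\}$.
\end{thm}

The proof in \cite{Zarhin} starts from the theorem that $\g_{\ell,X}$ is
reductive with one-dimensional center \cite{ZarhinT}, which depends on
the semisimplicity of Tate modules over function fields. It then splits
an open subgroup of $G_{\ell,X}$ into a product, uses the fact that the
determinant of Frobenius over $E\otimes\Q_\ell$ lies in $E$, and applies
Weil's Riemann hypothesis.

We need none of these four steps. We use only that the continuous
additive $\ell$-adic characters of $\Gal(K)$ are all proportional, which
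follows in a few lines from Artin reciprocity. For the logarithms of a
suitable determinant and of the cyclotomic character, a homothety of
infinite order shows that the ratio is $r(X,E)/2$. An ordinary Frobenius
element then shows that this number is an integer.

\begin{thm}\label{exist}
Let $E=\End^0(Z)$, where $Z$ is an ordinary elliptic curve over a finite
field $k$ of characteristic $p$, and let $g>1$ be odd.

Then there is an ordinary abelian variety $X$ of dimension $g$ over a
global field $K$ of characteristic $p$ such that:
\begin{itemize}
\item[(i)] $\End^0(X)=E$, so that $X$ is absolutely simple, and every
endomorphism of $X$ is defined over $K$;
\item[(ii)] no abelian variety defined over a finite field is
$K_a$-isogenous to $X$;
\item[(iii)] for every prime $\ell\ne p$, the group
$G_{\ell,X}\cap\Z_\ell^*\II$ is finite and
$\g_{\ell,X}\cap\Q_\ell\II=\{0\}$.
\end{itemize}
\end{thm}

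In \cite{Zarhin}, assertion (i) is deduced from the existence theorem of
Oort and van der Put \cite[Th.~1.1]{OP} and the specialization theorem
of Mori \cite[Cor.~5.4]{Mori}, and all the work lies in those two
results. We replace the first by a matrix equation in Serre--Tate
coordinates, and the second by approximation modulo $t^2$.

\begin{rem}
\begin{itemize}
\item[(i)] The idea of playing a determinant against the parity of a
$p$-adic valuation is Zarhin's \cite[Sect.~3]{Zarhin}. Lemma
\ref{additive} below is classical. Its multiplicative form, applied to
determinants of subquotients, underlies Deligne's determinantal weights
\cite[Sect.~1.3]{WeilII}, and we borrow that device. Determinants of
subrepresentations are also used, together with reductivity, to control
central elements in \cite[Lemma~3.7]{BP2}.
\item[(ii)] That endomorphisms impose linear conditions on Serre--Tate
coordinates is standard \cite{Katz,Chai}. The deformations we use are
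those of a unitary moduli problem of signature $(1,g-1)$. For a
different use of Serre--Tate theory to prescribe endomorphism algebras,
see \cite{Tafazolian}.
\end{itemize}
\end{rem}

Section \ref{quadratic} contains the proof of Theorem \ref{exist}, whose
part (iii) is an application of Theorem \ref{odd}. Section
\ref{ordinary} contains the whole proof of Theorem \ref{odd} and can be
read first. Section \ref{super} gives explicit examples and is not used
elsewhere.

\section{Deformations and imaginary quadratic fields}\label{quadratic}

Let $F$ be an algebraic closure of $k$, and let $A=Z^g$ over $F$, with
its product principal polarization $\lambda$. The ring $\OO=\End(Z)$ is
an order in the imaginary quadratic field $E$. We embed it in $\Z_p$
through its action on $\varprojlim Z[p^n](F)\cong\Z_p$. If points of $A$
are written as rows, the endomorphisms of $A$ are the maps $x\mapsto xh$
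with $h\in\mathrm{M}_g(\OO)$, and the Rosati involution takes $h$ to the
transpose of its complex conjugate $\bar h$.

Let $S$ be a complete noetherian local $F$-algebra with maximal ideal
$\mathfrak m$ and residue field $F$. The group $U(S)=1+\mathfrak m$ is a
$\Z_p$-module, which we write additively. By the theorem of Serre and
Tate \cite[Th.~2.1]{Katz}, an abelian scheme over $S$ lifting $A$ has a
$g\times g$ matrix $Q$ of coordinates in $U(S)$, compatible with base
change, and the following statements hold.
\begin{itemize}
\item[(a)] The polarization $\lambda$ lifts if and only if $Q$ is
symmetric.
\item[(b)] An endomorphism $h$ lifts if and only if $hQ=Q\bar h$.
\item[(c)] Every symmetric matrix comes from a lifting.
\end{itemize}
Here $Q$ is the matrix of the Serre--Tate pairing, with $A$ identified
with its dual by $\lambda$. The equation in (b) says that $h$ and its
Rosati transform are adjoint for this pairing. In \cite{Katz} the ring
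$S$ is artinian; one passes to the limit by Grothendieck's algebraization
theorems for morphisms and for polarized formal schemes
\cite[5.4.1 and 5.4.5]{EGA}.

For $a\in\OO$ and $u=(u_2,\dots,u_g)\in U(S)^{g-1}$, put
$$D(a)=\diag(a,\bar a,\dots,\bar a),\qquad
Q(u)=\begin{pmatrix}
0&u_2&\cdots&u_g\\
u_2&0&\cdots&0\\
\vdots&\vdots&&\vdots\\
u_g&0&\cdots&0
\end{pmatrix}.$$

\begin{lem}\label{matrix}
Let $g\ge3$ and let $u_2,\dots,u_g$ be linearly independent over $\Z_p$.
If $h\in\mathrm{M}_g(\OO)$ satisfies $hQ(u)=Q(u)\bar h$, then
$h=D(h_{11})$.
\end{lem}

\begin{proof}
For distinct $i,j\ge2$, the entries $(i,j)$ and $(1,j)$ of the equation
read
$$h_{i1}u_j=\bar h_{1j}u_i,\qquad
h_{11}u_j=\sum_{m\ge2}\bar h_{mj}u_m.$$
The first gives $h_{i1}=h_{1j}=0$. The second gives
$h_{jj}=\bar h_{11}$ and $h_{mj}=0$ for $m\ge2$, $m\ne j$. Since
$g\ge3$, every index $\ge2$ occurs both as $i$ and as $j$.
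\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Put $R=F[[t]]$ and fix $a\in\OO\setminus\Z$. The $\Z_p$-module $U(R)$ is
torsion-free, because $R$ has no nontrivial $p$th root of unity. The
equation $D(a)Q=Q\overline{D(a)}$ says that $a-\bar a$ kills $Q_{11}$
and all $Q_{ij}$ with $i,j\ge2$. By (a) and (b), therefore, $\lambda$
and $D(a)$ both extend to a given lifting over $R$ exactly when its
matrix has the form $Q(u)$.

Choose $c_2,\dots,c_g\in F$ linearly independent over $\F_p$, and let
$\YY/R$ be the lifting with matrix $Q(1+c_2t,\dots,1+c_gt)$. Together
with the lifts of $\lambda$ and $D(a)$, it is defined over a finitely
generated $F$-subalgebra $B\subset R$. Let $R^h\subset R$ be the
henselization of $F[t]$ at $(t)$; its elements are algebraic over
$\F_p(t)$. By the approximation theorem (\cite{Greenberg},
\cite[Th.~1.10]{Artin}), a solution in $R$ of a finite system of
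polynomial equations over $R^h$ is congruent modulo $t^2$ to a solution
in $R^h$. So there is an $F$-algebra homomorphism $B\to R^h$ that agrees
modulo $t^2$ with the inclusion $B\subset R$. Base change along it gives
a lifting $\XX/R^h$ of $(A,\lambda,D(a))$ that agrees with $\YY$ modulo
$t^2$. Thus the matrix of $\XX_R$ is $Q(u)$ with
$$u_j\equiv1+c_jt\pmod{t^2}.$$

These $u_j$ are linearly independent over $\Z_p$. Indeed, as $U(R)$ is
torsion-free, a nontrivial relation can be divided by a power of $p$
until one of its coefficients is a unit. Modulo $t^2$ it then becomes a
nontrivial $\F_p$-linear relation among the $c_j$.

Let $X$ be the generic fiber of $\XX$. It is ordinary, because the
special fiber $A$ is. Each element of $\End(X)$ is defined over a finite
extension of $F((t))$, with valuation ring $S$, say. It extends to
$\XX_S$ by the N\'eron property \cite[Sect.~1.2, Prop.~8]{BLR} and is
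determined by its reduction $h\in\mathrm{M}_g(\OO)$. The $u_j$ stay
independent in $U(S)\supset U(R)$, so (b) and Lemma \ref{matrix} give
$h\in D(\OO)$. Since $D(a)$ does lift, $\End^0(X)=E$. The variety $X$
and a finite set of generators of $\End(X)$ are defined over an
algebraic extension of $\F_p(t)$, hence over a finite extension $K$.
This proves (i).

Suppose that $X$ is $K_a$-isogenous to an abelian variety $A'$ defined
over $F$. Reducing the isogeny in the same way, we find that $A'$ is
isogenous to $Z^g$. This contradicts the absolute simplicity of $X$ and
proves (ii). Finally, $r(X,E)=g$ is odd, so (iii) follows from Theorem
\ref{odd}.
\end{proof}

\section{Additive characters and ordinary abelian varieties}
\label{ordinary}

\begin{lem}\label{additive}
Let $K$ be a global field of characteristic $p>0$ and $L$ a finite
extension of $\Q_\ell$, where $\ell\ne p$. The continuous homomorphisms
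from $\Gal(K)$ to the additive group $L$ form an $L$-vector space of
dimension at most $1$.
\end{lem}

\begin{proof}
The Artin map $\A_K^*/K^*\to\Gal(K)^{\mathrm{ab}}$ is continuous with
dense image \cite[Sect.~5]{Tate}, so such a homomorphism is determined
by its pullback to $\A_K^*/K^*$. The pullback kills each local unit
group $\OO_v^*$, because $\OO_v^*$ has a pro-$p$ subgroup of finite
index, while compact subgroups of $L$ are torsion-free and pro-$\ell$.
By continuity it factors through $\A_K^*/K^*\prod_v\OO_v^*$, the divisor
class group. The classes of degree $0$ form a finite group
\cite[Lemma~5.6]{Rosen}, so the pullback is a multiple of the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Put $r=r(X,E)$. By Remark \ref{order}, it suffices to reach a
contradiction from the assumption that some $\sigma\in\Gal(K)$ acts on
$V_\ell(X)$ as a scalar $c\in\Z_\ell^*$ of infinite order. Write
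$E=\Q(e)$ with $e\in\End(X)$. After replacing $K$ by a finite extension
and $\sigma$ by a power, we may assume that $e$ is defined over $K$.

Let $f$ be the minimal polynomial of $e$ over $\Q$. The characteristic
polynomial of $e$ on $V_\ell(X)$ has rational coefficients
\cite[Sect.~19, Th.~4]{Mumford}, so it is $f^r$. Let $L/\Q_\ell$ be a
splitting field of $f$. Then $e$ is diagonalizable on
$V_\ell(X)\otimes_{\Q_\ell}L$, and any one of its eigenspaces $W$ is
Galois-stable of dimension $r$.

Let $\chi:\Gal(K)\to\OO_L^*$ be the determinant of the action on $W$,
and $\varepsilon:\Gal(K)\to\Z_\ell^*$ the cyclotomic character. We have
$$\chi(\sigma)=c^r,\qquad\varepsilon(\sigma)=c^2,$$
the latter because $\sigma$ multiplies the Weil pairing of a
polarization by $\varepsilon(\sigma)$. The $\ell$-adic logarithm
$\log:\OO_L^*\to L$ is a continuous homomorphism whose kernel is the
group of roots of unity. In particular $\log\varepsilon(\sigma)\ne0$,
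so by Lemma \ref{additive} the character $\log\chi$ is a multiple of
$\log\varepsilon$. Evaluating at $\sigma$ determines the multiple:
\begin{equation}\label{key}
\log\chi=\frac r2\,\log\varepsilon\qquad\text{on all of }\Gal(K).
\end{equation}

Being ordinary is an open condition in an abelian scheme, so $X$ has
good ordinary reduction at some place $v$. Let $q$ be the order of the
residue field and $\phi\in\Gal(K)$ an arithmetic Frobenius element at
$v$. Then $\varepsilon(\phi)=q$, and $\phi$ acts on $V_\ell(X)$ as the
Frobenius endomorphism of the reduction \cite[Sect.~1]{SerreTate}. Hence
$\chi(\phi)=\alpha_1\cdots\alpha_r$, where the $\alpha_i$ are
eigenvalues of that endomorphism. They are algebraic numbers. Choose a
$p$-adic valuation $\ord$ of $\Q(\alpha_1,\dots,\alpha_r)$ with
$\ord(q)=1$. As the reduction is ordinary, each $\ord(\alpha_i)$ is $0$
or $1$ \cite[Sect.~2]{DeligneO}. By \eqref{key}, the number
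$(\alpha_1\cdots\alpha_r)^2/q^r$ is a root of unity. Therefore
$$r=2\sum_{i=1}^r\ord(\alpha_i)$$
is even, contrary to the hypothesis.
\end{proof}

\begin{rem}
Ordinarity enters only in the last paragraph. It would be enough for $X$
to have one place of good reduction at which all Newton slopes have odd
denominators.
\end{rem}

\section{Jacobians of cyclic triple covers}\label{super}

\begin{ex}
Let $d\ge4$ be congruent to $2$, $3$ or $4$ modulo $6$, put $n=3(d-1)$,
and let $p\equiv1\pmod n$ be a prime. Let $X$ be the jacobian of the
curve
$$y^3=x^d-x-t$$
over $\F_p(t)$. Its dimension is $d-2$ if $3$ divides $d$ and $d-1$
otherwise, and so is odd. The automorphism $(x,y)\mapsto(x,\zeta_3y)$
has a quotient of genus $0$. It therefore defines an embedding of
$E=\Q(\zeta_3)$ in $\End^0(X)$ sending $1$ to $1_X$, and
$r(X,E)=\dim(X)$.

Since $x^d-x$ is separable over $\F_p$, the curve has good reduction at
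$t=0$. The substitution $x=z^3$, $y=zw^{d-1}$ shows that this reduction
is covered by the Fermat curve $w^n=z^n-1$, whose jacobian is ordinary
when $p\equiv1\pmod n$ \cite{Yui}. Hence $X$ is ordinary, and Theorem
\ref{odd} gives $\g_{\ell,X}\cap\Q_\ell\II=\{0\}$. The case $d=9$ is
Zarhin's example \cite[Ex.~4.3]{Zarhin}, for which he also proves that
$\End^0(X)=E$.
\end{ex}

\end{document}
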